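\documentclass[onecolumn,journal]{IEEEtran}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\Syn}{\mathrm{Syn}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Codes correcting multiple deletions that attain the sphere-packing exponent over alphabets of polynomial size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The optimal redundancy of a $q$-ary code of length $n$ correcting $t$ deletions lies, up to lower-order terms, between $t\log q+t\log n$ and $t\log q+2t\log n$. We show that the lower bound is the truth for every $t$ once the alphabet is a sufficiently large power of the length. For every $\eps>0$ there is a constant $C$ such that, for large $n$ and all $q\ge n^C$, redundancy $t\log q+(t+\eps)\log n$ is achieved by an explicit code with polynomial-time encoding and decoding. More generally, $t$ bursts of $s$ deletions can be corrected with redundancy $ts\log q+(t+\eps)\log n$, which is again optimal up to $\eps$. The construction is based on codes against stable deletions in permutations whose entries carry data. Its main tool uses a field norm to read a short tag of each deleted entry from the parity checks that protect the data, even though the deletions change the tags of other entries.
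\end{abstract}

\section{Introduction}

A deletion removes a symbol and leaves no mark at its position. Such errors model unreadable cells in the rank modulation scheme for flash memories \cite{GYFSBD}, dropped bases in DNA storage, and lost packets in a stream without sequence numbers. When $t$ symbols are deleted from a $q$-ary word of length $n$, the receiver lacks their values, worth about $t\log q$ bits, and their positions, worth about $t\log n$ bits. Levenshtein's sphere-packing bound says that a code has to pay for both, while the greedy construction pays for the positions twice \cite{Lev66,Lev02}. Whether the second payment is necessary is a basic question of the subject.

For one deletion it is not, either for words \cite{Lev66,Ten} or for permutations \cite{Lev92}. The same holds for one burst of deletions \cite{SWGY,SLZG}. In particular, Sun, Zhang and Ge \cite{SZG} lowered the redundancy of permutation codes correcting a burst of stable deletions from $2\log n+O(1)$ to $\log n+O(\log\log n)$. They locate the error roughly, and then obtain the missing local information from a check of $O(\log\log n)$ bits. This plan is our starting point. For several errors its second step is no longer cheap: a separate check that restores even one bit at each of $t$ known places has minimum Hamming distance $t+1$, and so costs at least about $\lfloor t/2\rfloor\log n$ bits.

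For $t\ge2$, the best published coefficient of $\log n$ over fixed alphabets is $2t-1$, due to En Gad \cite{EnGad}. Over large alphabets, Kong, Tamo and Wei \cite{KTW} proved that the sphere-packing bound is asymptotically tight when $n$ is fixed and $q\to\infty$. Their proof uses near-perfect matchings in hypergraphs, and gives neither a polynomial bound on $q$ nor an efficient code. To our knowledge, the coefficient $t$ has not been approached for general $t$ over any alphabet of size polynomial in $n$.

In this paper we do so, for deletions and for bursts. Let $A_q(n,t,s)$ be the largest size of a $q$-ary code of length $n$ correcting $t$ bursts of exactly $s$ deletions. The case $s=1$ is that of $t$ arbitrary deletions.

\begin{theorem}\label{thm:main}
For every integer $t\ge1$ and every $0<\eps\le1$ there is a constant $C=C(t,\eps)$ with the following property. Let $s\ge1$, let $n\ge n_0(t,s,\eps)$ be a multiple of $s$, and let $q\ge n^C$. Then
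\[
 \frac{q^{n-ts}}{n^{t+\eps}}\ \le\ A_q(n,t,s)\ \le\ (1+o(1))\,\frac{t!\,q^{n-ts}}{n^{t}} .
\]
For $s=1$, the lower bound is attained by a code in which every codeword has distinct symbols, and which has a deterministic encoder and decoder running in time polynomial in $n$ and $\log q$.
\end{theorem}

The upper bound is the usual sphere-packing bound, and our contribution is the construction. Together they show that the optimal redundancy is $ts\log q+(t+o(1))\log n$ whenever $n$ and $\log q/\log n$ tend to infinity. The constant we obtain is large, namely $C=2^{\mathrm{poly}(t/\eps)}$. The theorem does not settle the question for fixed alphabets or for ordinary permutations.

The main difficulty is the following. It is natural to attach to each symbol a description of its position, and to protect these descriptions by an erasure code. However, a deletion also changes the descriptions of some surviving symbols, and correcting those changes as errors is too expensive. We avoid correcting them in two ways. First, coarse positions are stored in $t+1$ different coordinates, arranged in a cycle so that one coordinate is always undisturbed and decoding it leads to the next. Second, fine positions are stored as short tags inside the checks that already protect the symbol values. Each symbol has its own direction for its tag, and the tag of a deleted symbol can be read whatever happens to a bounded number of other tags.

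Section \ref{sec:pre} gives the notation, the upper bound and earlier results. Section \ref{sec:tag} shows how to retrieve a tag. Section \ref{sec:codes} constructs codes correcting $t$ deletions, first for permutations with payloads and then for $q$-ary words. Section \ref{sec:burst} treats bursts, Section \ref{sec:enc} gives the encoder and the decoder, and Section \ref{sec:concl} closes with open problems.

\section{Preliminaries}\label{sec:pre}

We write $\Sigma_q=\{0,\dots,q-1\}$, $[i,j]=\{i,\dots,j\}$ and $[n]=[1,n]$. The symbol $\log$ denotes the logarithm to base $2$. The \emph{redundancy} of a code $\mathcal C$ in a space $\mathcal S$ is $\log|\mathcal S|-\log|\mathcal C|$. The parameters $t,s,\eps$ are fixed and $n$ is sufficiently large in terms of them. All $O(\cdot)$ and $o(\cdot)$ terms refer to $n\to\infty$ and are uniform in $q$.

\subsection{$q$-ary codes}

\begin{definition}
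For $\bs x\in\Sigma_q^n$, let $\mathcal B_{t,s}(\bs x)$ be the set of words obtained by deleting $t$ disjoint intervals of $s$ coordinates each. A code \emph{corrects $t$ bursts of length $s$} if these sets are disjoint for distinct codewords. For $s=1$ we say that it \emph{corrects $t$ deletions}.
\end{definition}

A code correcting $t$ deletions also corrects any combination of at most $t$ insertions and deletions \cite{Lev66}. The next bound follows the arguments of \cite{Lev66,WKYD}. We include the proof because we need uniformity in $q$.

\begin{lemma}\label{lem:upper}
If $q\ge n^2$, then $A_q(n,t,s)\le(1+o(1))\,t!\,q^{n-ts}/n^t$.
\end{lemma}

\begin{IEEEproof}
Let $J(\bs x)=\{i\in[n-s]:x_i\ne x_{i+s}\}$ and $k=2ts+t+1$. At most $n^kq^{n-k}\le q^{n-ts}n^{-t-1}$ words have $|J(\bs x)|\le n-s-k$. Every other word has $(1-o(1))n^t/t!$ tuples $i_1<\dots<i_t$ in $J(\bs x)$ with $i_{j+1}>i_j+s$. Deleting the bursts that start at $i_1,\dots,i_t$ gives different words for different tuples. Indeed, if two tuples first differ in $i_j<i'_j$, then the results have $x_{i_j+s}$ and $x_{i_j}$, respectively, in coordinate $i_j-(j-1)s$. The bound follows because the sets $\mathcal B_{t,s}(\bs x)$ of the codewords are disjoint subsets of $\Sigma_q^{n-ts}$.
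\end{IEEEproof}

\subsection{Permutations with payloads}

\begin{definition}
A \emph{permutation with payloads}, also called a colored permutation, is a pair $(\bs\sigma,\bs y)\in S_n\times[Q]^n$, written as the sequence
\[
 \big((\sigma_1,y_{\sigma_1}),\dots,(\sigma_n,y_{\sigma_n})\big).
\]
We call $b\in[n]$ a \emph{name} and $y_b$ its \emph{payload}. A \emph{stable deletion} removes one entry of this sequence and leaves the others unchanged. The names that are not deleted are the \emph{survivors}.
\end{definition}

The set $T$ of deleted names can be read from the received sequence. Each permutation with payloads has $\binom nt$ outcomes under $t$ stable deletions, out of $Q^{n-t}n!/t!$ in total. Hence a code correcting $t$ stable deletions has redundancy at least $t\log Q+t\log n-o(1)$.

\subsection{Previous results}

\subsubsection{Codes correcting several deletions}
\begin{itemize}
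\item \emph{Fixed alphabets.} Alon et al. \cite{ABGHK} improved the size of the greedy binary code by a logarithmic factor, and En Gad \cite{EnGad} obtained redundancy $(2t-1)\log n+O(\log\log n)$. Efficient codes with leading term $2t\log n$ are given in \cite{GH} for $t=2$, and in \cite{BWHV,GSY} in general.
\item \emph{Permutations.} Wang et al. \cite{WNCV} proved that there are codes in $S_n$ of size $\Omega(n!\,n^{-2t}\log n)$ correcting $t$ stable deletions. They also constructed codes with redundancy $(3t-1)\log n+O(1)$ by protecting the successor of each symbol with a Hamming-metric code. Our tags also describe successors.
\item \emph{Large alphabets.} Sima, Gabrys and Bruck \cite{SGB} obtained redundancy $O(t\log q)$ for $q\ge n$. Schaller, Toesca and Vu \cite{STV} split a word with distinct symbols into a set and a permutation and protected the two separately. With the codes of \cite{WNCV}, this gives the leading terms $t\log q+(3t-1)\log n$. We use their splitting in Section \ref{sec:qary}, but apply it to only a part of each symbol. Systematic two-deletion codes over alphabets of polynomial size are studied in \cite{GZ}.
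\item \emph{Fixed length.} For fixed $n$ and $q\to\infty$, the asymptotic value of $A_q(n,t,s)$ was found in \cite{KTW} for $s=1$, and by Wang, Kong, Yaakobi and Duman \cite{WKYD} for all $s$.
\end{itemize}

\subsubsection{Reed--Solomon checks}
Let $\alpha_1,\dots,\alpha_n$ be distinct elements of a field $\F$. For $\bs z=(z_1,\dots,z_n)$ with $z_b\in\F^D$, put
\[
 \Syn(\bs z)=\Big(\sum_{b=1}^n\alpha_b^kz_b\Big)_{k=0}^{t-1}\in(\F^D)^t,
\]
where $0^0=1$.

\begin{lemma}\label{lem:rs}
Suppose that $\Syn(\bs z)=\Syn(\bs z')$ and that $T\subseteq[n]$ has size $t$. For each $b\in T$, the vector $z_b-z'_b$ is an $\F$-linear combination of the vectors $z_a-z'_a$ with $a\notin T$. In particular, if one coordinate of $z_a-z'_a$ vanishes for all $a\notin T$, then it vanishes for all $a$.
\end{lemma}

\begin{IEEEproof}
We have $\sum_a h(\alpha_a)(z_a-z'_a)=0$ for every polynomial $h$ of degree less than $t$. Choose $h$ equal to $1$ at $\alpha_b$ and to $0$ at $\alpha_{b'}$ for $b'\in T\setminus\{b\}$.
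\end{IEEEproof}

\subsubsection{The first differing bit}
For distinct nonnegative integers $u,v$, let $\ell$ be the least index at which their binary expansions differ, and put
\[
 \kappa(u,v)=(\ell,\ \text{the $\ell$-th bit of }u).
\]
This function is due to Cole and Vishkin \cite{CV}. It takes at most $2\log M+2$ values on integers in $[0,M]$, and
\begin{equation}\label{eq:cv}
 \kappa(u,v)\ne\kappa(v,w)\qquad\text{whenever }u\ne v\text{ and }v\ne w.
\end{equation}
Indeed, equality would mean that $u$ and $v$ have the same bit at an index where they differ.

\section{Retrieve the tag of a deleted entry}\label{sec:tag}

Suppose that every name $b$ has a payload $y_b$ and a short \emph{tag} $f_b$ which depends on the order of the entries. After $t$ deletions the decoder knows the payloads of the survivors. It also knows their tags, except that a few of these, at unknown names, are wrong. We want to determine the tags of the deleted names with checks only slightly longer than those needed for the $t$ lost payloads.

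\begin{example}\label{ex:private}
Let $y_b$ be a vector in $\F^n$ whose $b$-th coordinate is zero, and write $f_b$ in that coordinate. A wrong tag at a survivor $a$ disturbs only coordinate $a$. By Lemma \ref{lem:rs}, the syndrome therefore determines $f_b$ for every deleted $b$. However, the payload alphabet has size $|\F|^{n-1}$.
\end{example}

We replace the $n$ coordinate directions of this example by $n$ directions in a space of constant dimension. There are three steps.
\begin{itemize}
\item Step 1. For each name, find a small space of functionals that separates its direction from any $r$ others.
\item Step 2. Restrict the payloads slightly, so that these functionals reveal the tags.
\item Step 3. Show that every value of the check can be reached by a choice of payloads.
\end{itemize}

Fix integers $r\ge1$ and $L\ge2$. Let $P$ be the least power of $2$ with $P^L\ge n$, so that $n^{1/L}\le P<2n^{1/L}$. Let $\F=\F_{P^L}$, choose distinct $\alpha_1,\dots,\alpha_n\in\F$, and put $D=\binom{rL+L}{L}$. We write $\langle\cdot,\cdot\rangle$ for the standard bilinear form on $\F^D$, and $\Tr$ for the trace from $\F$ to $\F_P$.

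The ingredients have well-known relatives. Field norms are used to avoid configurations in \cite{KRS,YD}, traces extract partial information from Reed--Solomon codes in \cite{GW}, and extra information is added to existing parity symbols in \cite{RSR}. We need no result from these papers.

\subsection{Step 1: Separate one name from $r$ others}

Identify $\F$ with $\F_P^L$ through a basis $\omega_1,\dots,\omega_L$. The \emph{norm form}
\[
 \Nm(X_1,\dots,X_L)=\prod_{i=0}^{L-1}\Big(\sum_{j=1}^LX_j\omega_j^{P^i}\Big)
\]
has degree $L$ and coefficients in $\F_P$. Its only zero in $\F_P^L$ is the origin.

There are $D$ monomials of degree at most $rL$ in $X=(X_1,\dots,X_L)$. Let $\theta_a\in\F_P^D$ list their values at $\alpha_a$. We identify a polynomial $\lambda\in\F_P[X]$ of degree at most $rL$ with its coefficient vector, so that $\langle\lambda,\theta_a\rangle=\lambda(\alpha_a)$. For each name $b$, define
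\[
 \Lambda_b=\mathrm{span}_{\F_P}\{\Nm(X-\alpha_b)^k:0\le k\le r\}\subseteq\F_P^D .
\]
The spanning polynomials have different degrees, so $|\Lambda_b|=P^{r+1}$.

\begin{lemma}\label{lem:sep}
Let $b\in[n]$ and $A\subseteq[n]\setminus\{b\}$ with $|A|\le r$. Some $\lambda\in\Lambda_b$ satisfies $\langle\lambda,\theta_b\rangle=1$ and $\langle\lambda,\theta_a\rangle=0$ for all $a\in A$.
\end{lemma}

\begin{IEEEproof}
For $a\in A$, the value $\Nm(\alpha_a-\alpha_b)$ is a nonzero element of $\F_P$. Take
\[
 \lambda(X)=\prod_{a\in A}\Big(1-\frac{\Nm(X-\alpha_b)}{\Nm(\alpha_a-\alpha_b)}\Big).
\]
This is a polynomial of degree at most $r$ in $\Nm(X-\alpha_b)$, and it has the required values.
\end{IEEEproof}

Although there are about $n^r$ sets $A$, only $O(n^{(r+1)/L})$ functionals are needed for a given $b$. This exponent can be made as small as we wish by increasing $L$.

\subsection{Step 2: Restrict the payloads}

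There are $P^{L-1}\ge2$ elements of trace $1$ in $\F$. Choose such elements $\beta_1,\dots,\beta_n$ with $\beta_1\ne\beta_2=\dots=\beta_n$. The special choice of $\beta_1$ is used only in Step 3. Define
\[
 Y_b=\{y\in\F^D:\Tr(\beta_b\langle\lambda,y\rangle)=0\text{ for all }\lambda\in\Lambda_b\}.
\]
This is the orthogonal complement of $\beta_b\Lambda_b$ for the nondegenerate $\F_P$-bilinear form $\Tr\langle\cdot,\cdot\rangle$. Thus $|Y_b|=|\F|^D/P^{r+1}$ for every $b$.

\begin{definition}
For $\bs y\in Y_1\times\dots\times Y_n$ and $\bs f\in\F_P^n$, the \emph{$(r,L)$-tag check} of length $n$ is
\[
 H(\bs y,\bs f)=\Syn(y_1+f_1\theta_1,\dots,y_n+f_n\theta_n).
\]
Its \emph{tag size} is $P$ and its \emph{payload size} is $Q=|\F|^D/P^{r+1}=O(n^D)$.
\end{definition}

\begin{lemma}\label{lem:read}
Let $|T|=t$. Suppose that $H(\bs y,\bs f)=H(\bs y',\bs f')$ and that $y_a=y'_a$ for all $a\notin T$. If the set $A=\{a\notin T:f_a\ne f'_a\}$ has size at most $r$, then $f_b=f'_b$ for all $b\in T$.
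\end{lemma}

\begin{IEEEproof}
Let $b\in T$. By Lemma \ref{lem:rs}, there are $\gamma_a\in\F$ with
\[
 (y_b-y'_b)+(f_b-f'_b)\theta_b=\sum_{a\in A}\gamma_a\theta_a .
\]
Pairing with the vector $\lambda$ of Lemma \ref{lem:sep} gives
\[
 \langle\lambda,y_b-y'_b\rangle+(f_b-f'_b)=0 .
\]
Now multiply by $\beta_b$ and take the trace. The first term vanishes because $y_b-y'_b\in Y_b$. The second is unchanged because it lies in $\F_P$ and $\Tr(\beta_b)=1$. Hence $f_b=f'_b$.
\end{IEEEproof}

\subsection{Step 3: Reach every value of the check}

\begin{lemma}\label{lem:onto}
The $\F_P$-linear map $\Syn:Y_1\times\dots\times Y_n\to(\F^D)^t$ is onto.
\end{lemma}

\begin{IEEEproof}
Suppose that $(\phi_0,\dots,\phi_{t-1})\in(\F^D)^t$ is orthogonal to the image under the trace form, and put $\phi(Z)=\sum_k\phi_kZ^k$. Then $\sum_b\Tr\langle\phi(\alpha_b),y_b\rangle=0$ for all choices of $y_b\in Y_b$. It follows that
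\[
 \phi(\alpha_b)\in\beta_b\Lambda_b\subseteq\beta_b\F_P^D\qquad\text{for every }b .
\]
Each coordinate of $\phi$ is thus a polynomial of degree less than $t$ that takes at most $P$ values on $\alpha_2,\dots,\alpha_n$. Since $P<2\sqrt n$, we have $n-1>(t-1)P$. Some value is therefore taken at least $t$ times, and the polynomial is constant. The constant lies in $\beta_1\F_P\cap\beta_2\F_P$. This intersection is $\{0\}$, because $\beta_1=c\beta_2$ with $c\in\F_P$ would give $c=1$ on taking traces. Hence $\phi=0$.
\end{IEEEproof}

\subsection{Summary of this section}

\begin{theorem}\label{thm:tag}
The $(r,L)$-tag check has the following properties. In the first two, assume that $|T|=t$, that $H(\bs y,\bs f)=H(\bs y',\bs f')$, and that $\bs y$ and $\bs y'$ agree outside $T$.
\begin{enumerate}
\item[(a)] If $\bs f$ and $\bs f'$ differ in at most $r$ places outside $T$, then they agree on $T$.
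\item[(b)] If $\bs f=\bs f'$, then $\bs y=\bs y'$.
\item[(c)] For every $\bs f$, the solutions $\bs y$ of $H(\bs y,\bs f)=0$ form an affine space over $\F_P$ of size $Q^{n-t}P^{-t(r+1)}$.
\end{enumerate}
\end{theorem}

\begin{IEEEproof}
Parts (a) and (b) are Lemmas \ref{lem:read} and \ref{lem:rs}. Part (c) follows from Lemma \ref{lem:onto}, since $|\F|^{Dt}=(QP^{r+1})^t$.
\end{IEEEproof}

We will always take $L=L(r)=\lceil3t(r+1)/\eps\rceil$. The cost of the tags, beyond the $t\log Q$ bits for the payloads, is then
\begin{equation}\label{eq:cost}
 t(r+1)\log P\le\tfrac{\eps}{3}\log n+O(1).
\end{equation}

\section{Codes correcting $t$ deletions}\label{sec:codes}

We use two tag checks, with the constants
\[
 r_1=2t^2,\quad L_1=L(r_1),\quad \mu=2tL_1,\quad r_2=2t^2(3\mu+1),\quad L_2=L(r_2).
\]
For $i=1,2$, let $H_i$ be the $(r_i,L_i)$-tag check. Denote its tag size, payload size and dimension by $P_i$, $Q_i$ and $D_i$, and its payload spaces by $Y^i_b$. We also put
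\[
 K=\lfloor n^{1/(tL_1)}\rfloor-1,\quad W=\lceil4(t+1)\ln n\rceil,\quad R=(2t+1)W+t,\quad W'=2(R+t)+1 .
\]
The \emph{class} of a name $b$ is $b\bmod(t+1)$, and its \emph{type} is $b\bmod K$. Class indices are always taken modulo $t+1$.

\subsection{Good permutations and their tags}

As in \cite{SZG}, we first discard permutations with atypical local behavior.

\begin{definition}\label{def:good}
A \emph{violation} in $\bs\sigma\in S_n$ is one of the following:
\begin{enumerate}
\item[(V1)] an interval of $W$ coordinates, together with a class that does not occur in it;
\item[(V2)] a set of $\mu$ disjoint pairs of coordinates, all within one interval of $W'$ coordinates, such that the two names in each pair have the same type.
\end{enumerate}
A permutation is \emph{good} if it has no violation.
\end{definition}

\begin{lemma}\label{lem:good}
A uniformly random permutation has at most $1/2$ violations on average. In particular, at least $n!/2$ permutations are good.
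\end{lemma}

\begin{IEEEproof}
Every class has at least $n/(2t+2)$ names. A given interval misses a given class with probability at most $(1-\frac1{2t+2})^W\le n^{-2}$. So (V1) contributes at most $(t+1)/n$.

For (V2) there are at most $n(W')^{2\mu}$ sets of pairs. Reveal the names in such a set one at a time. The second name of a pair has the type of the first with conditional probability at most $(n/K)/(n-2\mu)\le2/K$. Since $K^\mu=(1-o(1))n^2$, the contribution is at most $n(W')^{2\mu}(2/K)^\mu=n^{-1+o(1)}$.
\end{IEEEproof}

A type that occurs $k\ge2$ times in an interval supplies $\lfloor k/2\rfloor\ge k/3$ disjoint pairs. This gives the following.

\begin{observation}\label{obs:few}
In a good permutation, an interval of at most $W'$ coordinates contains fewer than $3\mu$ names that share their type with another name of the interval.
\end{observation}

Types therefore distinguish almost all nearby names. We distinguish the remaining ones by their first differing bits.

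\begin{definition}
Let $\bs\tau$ be a sequence of distinct names. Two different names are \emph{twins} in $\bs\tau$ if they have the same type and their coordinates differ by at most $R$. Put
\[
 \Gamma_{\bs\tau}(c)=\{\kappa(c,c'):c'\text{ is a twin of }c\text{ in }\bs\tau\}.
\]
The \emph{profile} of $c$ in $\bs\tau$ consists of its type and the set $\Gamma_{\bs\tau}(c)$.
\end{definition}

The next lemma compares profiles in two different permutations.

\begin{lemma}\label{lem:profile}
Let $\bs\sigma,\bs\sigma'\in S_n$, and let $c,c'$ be names whose coordinates in $\bs\sigma$ differ by at most $R$. If the profile of $c$ in $\bs\sigma$ equals the profile of $c'$ in $\bs\sigma'$, then $c=c'$.
\end{lemma}

\begin{IEEEproof}
Otherwise $c$ and $c'$ are twins in $\bs\sigma$, so $\kappa(c,c')\in\Gamma_{\bs\sigma}(c)=\Gamma_{\bs\sigma'}(c')$. Every element of the last set has the form $\kappa(c',c'')$, which contradicts (\ref{eq:cv}).
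\end{IEEEproof}

\begin{definition}
The \emph{followers} of $b$ in $\bs\tau$ are the $t$ names immediately after it, listed in order. If the sequence ends earlier, the list is padded with a symbol $*$. The tag $f^1_b(\bs\tau)$ is the list of the types of the followers, and the tag $f^2_b(\bs\tau)$ is the list of their sets $\Gamma_{\bs\tau}(\cdot)$. The padding symbols are kept in both lists.
\end{definition}

The first tag takes at most $(K+1)^t\le P_1$ values. In a good permutation every name has fewer than $3\mu$ twins, by Observation \ref{obs:few}. So on good permutations the second tag takes at most $((2\log n+3)^{3\mu}+1)^t\le P_2$ values. Through fixed injections, we regard the tags of a good permutation as vectors $\bs f^i(\bs\sigma)\in\F_{P_i}^n$.

\begin{lemma}\label{lem:changes}
Let $\bs\tau$ be obtained from a good permutation $\bs\sigma$ by $t$ deletions. For $i=1,2$, at most $r_i/2$ survivors $a$ have $f^i_a(\bs\sigma)\ne f^i_a(\bs\tau)$.
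\end{lemma}

\begin{IEEEproof}
A survivor has the same followers in $\bs\sigma$ and $\bs\tau$ unless one of its followers in $\bs\sigma$ is deleted. This happens to at most $t^2$ survivors, which proves the claim for $i=1$.

Call a survivor $c$ \emph{affected} if its sets of twins in $\bs\sigma$ and $\bs\tau$ differ. Then either a twin of $c$ was deleted, or $c$ has a new twin $c'$ in $\bs\tau$. In the second case a deleted name lies between $c$ and $c'$, and their coordinates in $\bs\sigma$ differ by at most $R+t$. In both cases, $c$ and another name of its type lie within distance $R+t$ of the same deleted name in $\bs\sigma$. By Observation \ref{obs:few}, at most $3\mu t$ survivors are affected. Each of them is a follower of at most $t$ names in $\bs\tau$. Hence the second tag changes for at most $t^2+3\mu t^2=r_2/2$ survivors.
\end{IEEEproof}

\subsection{Codes for permutations with payloads}

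The tags will identify a position among nearby candidates. We now record the approximate position.

\begin{definition}
If $b$ has class $j$, its \emph{rank} $\rho_b(\bs\sigma)$ is the number of names of class $j-1$ that precede $b$ in $\bs\sigma$.
\end{definition}

Fix a prime $p\in[n,2n]$ and an integer $m\ge t+1$. Ranks are less than $p$, so we view them as elements of $\F_p$. Put
\[
 Q=p^{m-1}Q_1Q_2,\qquad \Delta=p\,P_1^{r_1+1}P_2^{r_2+1}.
\]
By (\ref{eq:cost}),
\begin{equation}\label{eq:delta}
 t\log\Delta\le\big(t+\tfrac{2\eps}3\big)\log n+O(1).
\end{equation}
For each name $b$, identify $[Q]$ with $\F_p^{m-1}\times Y^1_b\times Y^2_b$, and write its payload as $y_b=(y^0_b,y^1_b,y^2_b)$.

Index the coordinates of $\F_p^m$ by $0,\dots,m-1$. For a name $b$ of class $j$, let $z_b\in\F_p^m$ have $\rho_b(\bs\sigma)$ in coordinate $j$ and the entries of $y_b^0$ in the other coordinates. Define
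\[
 H_0(\bs y^0,\bs\sigma)=\Syn(z_1,\dots,z_n),
\]
computed over $\F_p$ with $\alpha_b=b$. Thus coordinate $j$ holds the ranks of class $j$ and payload entries of all other classes.

\begin{construction}\label{con:perm}
Define
\[
 \mathcal C^1=\big\{(\bs\sigma,\bs y)\in S_n\times[Q]^n:\ \bs\sigma\text{ is good},\ H_0(\bs y^0,\bs\sigma)=0,\ H_i(\bs y^i,\bs f^i(\bs\sigma))=0\text{ for }i=1,2\big\}.
\]
\end{construction}

\begin{theorem}\label{thm:perm}
The code $\mathcal C^1$ corrects $t$ stable deletions. Each good permutation occurs in exactly $Q^{n-t}\Delta^{-t}$ codewords. Consequently the redundancy is at most $t\log Q+(t+\eps)\log n$.
\end{theorem}

\begin{IEEEproof}
Suppose that two codewords $(\bs\sigma,\bs y)$ and $(\bs\sigma',\bs y')$ give the same sequence after $t$ stable deletions. They lose the same set $T$ of names, their payloads agree outside $T$, and the survivors appear in the same order $\bs\tau$. For $b\in T$, let $g(b)$ and $g'(b)$ be the numbers of survivors preceding $b$ in $\bs\sigma$ and $\bs\sigma'$.

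\emph{The tags of deleted names agree.} Compare both permutations with $\bs\tau$ using Lemma \ref{lem:changes}. The vectors $\bs f^i(\bs\sigma)$ and $\bs f^i(\bs\sigma')$ differ in at most $r_i$ places outside $T$, so they agree on $T$ by Theorem \ref{thm:tag}(a). This has the following meaning.
\begin{itemize}
\item[$(\dagger)$] For $b\in T$ and $k\in[t]$, the $k$-th followers of $b$ in $\bs\sigma$ and $\bs\sigma'$ are either both $*$, or are names with equal profiles in their respective permutations.
\end{itemize}

Call a class \emph{settled} if $g(b)=g'(b)$ for all its deleted names $b$. There are $t+1$ classes, so one of them has no deleted name and is settled. We show next that if class $j-1$ is settled, then so is class $j$.

\emph{The approximate positions in class $j$ agree.} Since class $j-1$ is settled, each survivor is preceded by the same names of that class in both permutations. So the survivors of class $j$ have the same ranks in both. For every other survivor $a$, coordinate $j$ of $z_a$ is a payload entry. Hence $z_a$ and $z'_a$ agree in coordinate $j$ for all $a\notin T$. By Lemma \ref{lem:rs} they agree there for $a\in T$ as well.

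Let $b\in T$ have class $j$. We have shown that $\rho_b(\bs\sigma)=\rho_b(\bs\sigma')$; call this number $\rho$. In each permutation, the number of \emph{surviving} names of class $j-1$ before $b$ lies in $[\rho-t,\rho]$. Consider the $|g(b)-g'(b)|$ consecutive entries of $\bs\tau$ that precede $b$ in exactly one of the two permutations. At most $t$ of them have class $j-1$. The shortest interval of $\bs\sigma$ containing them has no other survivors, so it contains at most $2t$ names of that class. Since $\bs\sigma$ has no violation (V1),
\begin{equation}\label{eq:near}
 |g(b)-g'(b)|<(2t+1)W .
\end{equation}

\emph{Class $j$ is settled.} Let $c_1,\dots,c_t$ and $c'_1,\dots,c'_t$ be the followers of this $b$ in $\bs\sigma$ and $\bs\sigma'$. Let $k$ be the least index with $c_k\notin T$ or $c'_k\notin T$. It exists because $|T\setminus\{b\}|=t-1$. By symmetry assume $c'_k\notin T$.

If $c'_k=*$, then $c_k=*$ by $(\dagger)$. Only deleted names come after $b$ in either permutation, so $g(b)=g'(b)=n-t$.

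Otherwise $c'_k$ is the survivor $\tau_{g'(b)+1}$, and $c_k$ is a name. In $\bs\sigma$, exactly $g(b)$ survivors precede $c_k$, and exactly $g'(b)$ survivors precede $c'_k$. By (\ref{eq:near}), their coordinates in $\bs\sigma$ differ by at most $|g(b)-g'(b)|+t\le R$. Now $(\dagger)$ and Lemma \ref{lem:profile} give $c_k=c'_k$, and hence $g(b)=g'(b)$.

Going around the cycle of classes, we conclude that $g=g'$ on all of $T$.

\emph{The codewords are equal.} The survivors now occupy the same coordinates in $\bs\sigma$ and $\bs\sigma'$, and the two coordinates of a deleted name differ by less than $t$. Suppose that $\bs\sigma\ne\bs\sigma'$, and let $i$ be the last coordinate where they differ. Then $b=\sigma_i$ lies in $T$, and $b=\sigma'_{i'}$ for some $i'$ with $i-t<i'<i$. The first follower of $b$ in $\bs\sigma'$ is the name $\sigma'_{i'+1}$. By $(\dagger)$, its first follower in $\bs\sigma$ is also a name, namely $\sigma_{i+1}=\sigma'_{i+1}$, and the two have equal profiles. But they are different names at distance less than $t$ in $\bs\sigma'$. This contradicts Lemma \ref{lem:profile} with the roles of $\bs\sigma$ and $\bs\sigma'$ exchanged.

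Thus $\bs\sigma=\bs\sigma'$, and all ranks and tags agree. Lemma \ref{lem:rs} and Theorem \ref{thm:tag}(b) then give $\bs y=\bs y'$.

\emph{The size.} Fix a good $\bs\sigma$. In each of the $m$ coordinates, at least $t$ of the vectors $z_b$ hold a payload entry. Since Vandermonde matrices are invertible, the $mt$ affine equations $H_0=0$ in $\bs y^0$ have full rank. They have $(p^{m-1})^{n-t}p^{-t}$ solutions. Multiplying by the two counts from Theorem \ref{thm:tag}(c) gives $Q^{n-t}\Delta^{-t}$. The redundancy bound follows from Lemma \ref{lem:good} and (\ref{eq:delta}).
\end{IEEEproof}

\begin{example}
We illustrate the cycle for $t=2$. The entries of $\bs\sigma=(4,9,2,6,1,8,3,5,7)$ have classes $(1,0,2,0,1,2,0,2,1)$ and ranks $(0,0,1,1,2,2,2,2,3)$. Delete $1$ and $8$. Class $0$ is intact, so coordinate $1$ of $H_0$ gives $\rho_1=2$. This places $1$ between $6$ and $3$. The ranks of the survivors of class $2$ are now known, so coordinate $2$ gives $\rho_8=2$. Thus $8$ lies between $1$ and $7$, and its tags choose among the three remaining positions.
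\end{example}

\subsection{$q$-ary codes}\label{sec:qary}

Put $C_1(t,\eps)=D_1+D_2+t+3$ and let $q\ge n^{C_1(t,\eps)}$. Then $q\ge n^2p^tQ_1Q_2$. Choose $m\ge t+1$ as large as possible subject to $q/Q\ge n^2$, and put $N=\lfloor q/Q\rfloor$. We have $n^2\le N<pn^2\le2n^3$.

Identify $NQ$ of the $q$ symbols with pairs consisting of a \emph{key} in $[N]$ and a payload in $[Q]$. Consider a word in these symbols whose keys are distinct, and let $U$ be its set of keys. Replacing the $b$-th smallest key by the name $b$ gives a permutation with payloads $(\bs\sigma,\bs y)$. This is a bijection between such words and triples $(U,\bs\sigma,\bs y)$.

Fix a prime $p'\in[N,2N]$. Group the $n$-subsets $U$ of $[N]$ according to the power sums $\sum_{u\in U}u^k\bmod p'$, $k\in[t]$. Let $\mathcal U$ be a largest group, so that $|\mathcal U|\ge\binom Nn(2N)^{-t}$.

\begin{construction}\label{con:qary}
Let $\mathcal C^2\subseteq\Sigma_q^n$ consist of the words corresponding to triples $(U,\bs\sigma,\bs y)$ with $U\in\mathcal U$ and $(\bs\sigma,\bs y)\in\mathcal C^1$.
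\end{construction}

\begin{theorem}\label{thm:qary}
For $q\ge n^{C_1(t,\eps)}$, the code $\mathcal C^2$ corrects $t$ deletions and has size at least $q^{n-t}/n^{t+\eps}$. Each of its codewords has distinct symbols.
\end{theorem}

\begin{IEEEproof}
The received word determines the first $t$ power sums of the $t$ deleted keys modulo $p'$. Since $p'>t$, Newton's identities give the polynomial having these keys as its roots. Thus $U$ is determined, and with it the names of all received symbols. Theorem \ref{thm:perm} then determines the codeword.

As $N\ge n^2$, we have $\binom Nn n!\ge N^n/2$. Also $NQ\ge q(1-n^{-2})$, so $(NQ)^{n-t}\ge q^{n-t}/2$. Therefore
\begin{equation}\label{eq:size}
 |\mathcal C^2|\ \ge\ |\mathcal U|\cdot\frac{n!}{2}\cdot\frac{Q^{n-t}}{\Delta^t}\ \ge\ \frac{q^{n-t}}{8(2\Delta)^t}\ \ge\ \frac{q^{n-t}}{n^{t+\eps}},
\end{equation}
where the last step uses (\ref{eq:delta}).
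\end{IEEEproof}

\section{Codes correcting $t$ bursts of deletions}\label{sec:burst}

Let $s\ge2$ and $n=s\nu$. Following \cite{SWGY,SZG}, we write a word column by column in an $s\times\nu$ array $(x_{i,k})$, and use the first row to locate the errors.

\begin{observation}\label{obs:array}
A burst of length $s$ removes one entry from each row, and every surviving entry stays in its row. If the entry removed from the first row is in column $j$, then the burst lies within columns $j-1$ and $j$.
\end{observation}

One more tag will decide between these two columns. Put $r_3=t(2t+3)$, and let $H_3$ be the $(r_3,L(r_3))$-tag check of length $\nu$, with the column indices as names. Denote its parameters by $P_3,Q_3,D_3$. Define
\[
 C(t,\eps)=C_1(t,\eps/3)+D_3+1,
\]
and let $q\ge n^{C(t,\eps)}$. Since $D_i\le2^{(r_i+1)L(r_i)}$, this constant is $2^{\mathrm{poly}(t/\eps)}$. It is at least $C_1(t,\eps)$.

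For the first row, put $q_1=\lfloor q/Q_3\rfloor\ge\nu^{C_1(t,\eps/3)}$. Identify $q_1Q_3$ of the symbols with pairs $(v,y)\in\Sigma_{q_1}\times[Q_3]$, where $y$ serves as a payload for $H_3$. Let $\mathcal V\subseteq\Sigma_{q_1}^\nu$ be the code of Theorem \ref{thm:qary}, with $\eps/3$ in place of $\eps$.

For the other rows, write $\bar x=x\bmod\nu^2$. Two random symbols have the same residue with probability at most $\nu^{-2}+q^{-1}\le\frac32\nu^{-2}$. So at least a quarter of the words in $\Sigma_q^\nu$ have distinct residues. Embed $\Sigma_q$ in a field of size at most $2q$, group these words by their value of $\Syn$, and let $\mathcal E$ be a largest group. Then $|\mathcal E|\ge q^{\nu-t}/2^{t+2}$. By Lemma \ref{lem:rs}, two words of $\mathcal E$ that differ in at most $t$ coordinates are equal.

Suppose that rows $2,\dots,s$ of $\bs x$ lie in $\mathcal E$. Define the tag of column $j$ to be the list
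\[
 f^3_j(\bs x)=\big(\kappa(\bar x_{i,k},\bar x_{i,k+d}):\ i\in[2,s],\ k\in\{j-1,j\},\ 0<|d|\le t\big),
\]
with an entry $*$ whenever a column index is out of range. It takes at most $(4\log\nu+3)^{4st}\le P_3$ values, and we regard it as an element of $\F_{P_3}$.

\begin{construction}
Let $\mathcal C^3$ consist of the words $\bs x\in\Sigma_q^n$ whose rows $2,\dots,s$ lie in $\mathcal E$, and whose first row $((v_1,y_1),\dots,(v_\nu,y_\nu))$ satisfies $\bs v\in\mathcal V$ and $H_3(\bs y,\bs f^3(\bs x))=0$.
\end{construction}

\begin{theorem}\label{thm:burst}
The code $\mathcal C^3$ corrects $t$ bursts of length $s$. Its redundancy is at most $ts\log q+(t+\eps)\log n$.
\end{theorem}

\begin{IEEEproof}
Suppose that codewords $\bs x$ and $\bs x'$ give the same word, and fix their two deletion patterns. By Observation \ref{obs:array}, each row suffers $t$ deletions. Hence $\bs v=\bs v'$. The entries of $\bs v$ are distinct, so the set $T$ of columns that lose their first entry is the same in both patterns. It follows that $y_j=y'_j$ for $j\notin T$.

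Let $T^+=T\cup\{j-1:j\in T\}$. A column $k\notin T^+$ is untouched by both patterns, and is preceded by exactly $|\{j\in T:j<k\}|$ bursts in each. So column $k$ of $\bs x$ and column $k$ of $\bs x'$ become the same column of the received array, and they are equal. The tag of column $j$ depends only on the columns in $[j-1-t,j+t]$. It can therefore differ between $\bs x$ and $\bs x'$ only if $j$ is within distance $t+1$ of $T$. There are at most $r_3$ such columns, and Theorem \ref{thm:tag}(a) gives
\begin{equation}\label{eq:coltag}
 f^3_j(\bs x)=f^3_j(\bs x')\qquad\text{for all }j\in T.
\end{equation}

Fix a row $i\ge2$ and an entry $x_{i,k}$ that is not deleted. The corresponding received symbol comes from an entry $x'_{i,k+d}$ with $|d|\le t$. We claim that $d=0$. For $k\notin T^+$ this was shown above. If $k\in T^+$ and $d\ne0$, then (\ref{eq:coltag}) gives
\[
 \kappa(\bar x'_{i,k},\bar x'_{i,k+d})=\kappa(\bar x_{i,k},\bar x_{i,k+d}).
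\]
Since $x'_{i,k+d}=x_{i,k}$, this contradicts (\ref{eq:cv}).

Thus the $i$-th rows of $\bs x$ and $\bs x'$ differ in at most $t$ coordinates, and so they are equal. Now all the tags agree, and Theorem \ref{thm:tag}(b) gives $\bs y=\bs y'$. Hence $\bs x=\bs x'$.

By Theorem \ref{thm:tag}(c),
\[
 |\mathcal C^3|=|\mathcal V|\cdot|\mathcal E|^{s-1}\cdot Q_3^{\nu-t}P_3^{-t(r_3+1)} .
\]
We have $|\mathcal V|\ge q_1^{\nu-t}\nu^{-t-\eps/3}$, and $(q_1Q_3)^{\nu-t}\ge q^{\nu-t}/2$ because $q_1\ge\nu^2$. With (\ref{eq:cost}), the redundancy is at most $ts\log q+(t+2\eps/3)\log n+O(1)$.
\end{IEEEproof}

\section{A polynomial-time encoder and decoder}\label{sec:enc}

Lemma \ref{lem:upper} and Theorems \ref{thm:qary} and \ref{thm:burst} prove the bounds in Theorem \ref{thm:main}. It remains to give the algorithms for $s=1$. The degree of the polynomial running time is allowed to depend on $t$ and $\eps$.

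The only step that needs care is the encoding of good permutations. We use enumerative coding \cite{Cover}, with the exact counts replaced by a pessimistic estimator \cite{Rag}.

\begin{lemma}\label{lem:enum}
There is an injection from $[n!/2]$ to the set of good permutations which can be computed and inverted in time polynomial in $n$.
\end{lemma}

\begin{IEEEproof}
Let $\mathrm{viol}(\bs\sigma)$ be the number of violations in $\bs\sigma$. For a sequence $\bs\pi$ of distinct names, put
\[
 w(\bs\pi)=\sum_{\bs\sigma\in S_n\text{ with prefix }\bs\pi}\big(1-\mathrm{viol}(\bs\sigma)\big),\qquad w^+(\bs\pi)=\max\{w(\bs\pi),0\}.
\]
This integer can be computed in polynomial time. There are polynomially many possible violations, and for each we count the completions of $\bs\pi$ in which it occurs. For (V1), the count is zero or a product of two falling factorials. For (V2), we run through all assignments of names to its $2\mu$ coordinates.

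By Lemma \ref{lem:good}, the empty prefix has $w\ge n!/2$. Also $w(\bs\pi)=\sum_c w(\bs\pi,c)\le\sum_c w^+(\bs\pi,c)$, where $c$ ranges over the unused names.

Start with the empty prefix and an index $k\in[n!/2]$. We maintain $1\le k\le w(\bs\pi)$. At each step, choose the least $c$ with $\sum_{c'\le c}w^+(\bs\pi,c')\ge k$, subtract $\sum_{c'<c}w^+(\bs\pi,c')$ from $k$, and append $c$ to $\bs\pi$. This preserves the invariant. At the end we have $1\le k\le1-\mathrm{viol}(\bs\sigma)$, so $\bs\sigma$ is good and $k=1$. The original index is $1$ plus the sum of the subtracted amounts, and these can be recomputed from $\bs\sigma$.
\end{IEEEproof}

\begin{theorem}\label{thm:enc}
A subcode of $\mathcal C^2$ of size at least $q^{n-t}/n^{t+\eps}$ can be encoded, and decoded from at most $t$ deletions, in deterministic time polynomial in $n$ and $\log q$.
\end{theorem}

\begin{IEEEproof}
All fields in Construction \ref{con:qary} have size polynomial in $n$ and can be found by exhaustive search. Bases of the spaces $Y^i_b$ are found by Gaussian elimination, and $m=O(\log q)$. The encoder splits the message into three indices.
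\begin{enumerate}
\item The first selects $U\in\mathcal U$. By dynamic programming, compute for all $u\le N$ and $k\le n$ the number of $k$-subsets of $[u]$ with each vector of power sums. The table has polynomial size because $N<2n^3$. It identifies a largest group $\mathcal U$, and lets us pass between its members and their indices by deciding the elements one at a time.
\item The second selects a good permutation $\bs\sigma$ by Lemma \ref{lem:enum}.
\item The third selects one of the $Q^{n-t}\Delta^{-t}$ admissible payload vectors. Once $\bs\sigma$ is fixed, the conditions of Construction \ref{con:perm} are three affine systems, and Gaussian elimination parametrizes their solutions.
\end{enumerate}
Each step can be inverted in polynomial time. By (\ref{eq:size}), there are at least $q^{n-t}/n^{t+\eps}$ messages.

The decoder first deletes further symbols, if necessary, until the length is $n-t$. It recovers $U$ by Newton's identities and thereby learns the set $T$ of deleted names. It then tries each of the at most $n^t$ ways of inserting these names. For each good candidate permutation, it computes the ranks and tags, and solves the three Vandermonde systems for the $t$ missing vectors. It accepts the candidate if these vectors have the prescribed form: the rank coordinates are correct, and subtracting $f^i_b\theta_b$ leaves an element of $Y^i_b$. An accepted candidate gives a codeword consistent with the received word. The transmitted codeword is accepted, and by Theorem \ref{thm:perm} no other is.
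\end{IEEEproof}

\section{Conclusion}\label{sec:concl}

Over alphabets of sufficiently large polynomial size, correcting $t$ deletions or $t$ bursts costs essentially no more than specifying the lost symbols and their positions. The reason is that the checks protecting the lost values can also carry the local information needed to put them back.

Three questions remain. The first is whether the exponent $C$ can be made polynomial in $t$ and independent of $\eps$; the condition $q\ge n$ would match Reed--Solomon codes. The second is whether the term $\eps\log n$ can be reduced to a constant over alphabets of polynomial size. The third is whether the coefficient $t$ is attainable for every $t$ for binary words or for ordinary permutations. In those settings a deleted symbol has no long payload, and our method does not apply.

\end{document}
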